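# Weak Distributive Laws over Probability, Legendre Transforms, and a Classification of Combined Monads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a strongly affine monad on compact Hausdorff spaces, with an arbitrary weak distributive law over the Radon monad, and let $U$ be the combined monad. We show that every $U$-algebra on $[0,1]$ that extends expectation turns the elements of $U$ into convex risk measures, up to sign, and turns the law into the Legendre transform. Conversely, the Legendre transform defines a weak distributive law of max-plus measures over probability measures, and we characterize its restrictions. This classifies the combined monads that are determined by expectations. Exactly five monads of monotonic, constant-additive functionals arise by combining some monad with integration. The monad of all normalized previsions is not the combined monad of any weak distributive law over the Radon monad. The proofs read the axioms of a distributing retraction as the commutation of Hamilton–Jacobi semigroups.

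## 1. Introduction

Two monads $S$ and $T$ compose when there is a distributive law $\lambda\colon TS\to ST$ [Beck, 1969]. For non-deterministic and probabilistic choice there is none [Varacca and Winskel, 2006]. Richard Garner [2020], building on work by Gabriella Böhm [2010], showed that one can do without the axiom on the unit of $T$. Such a *weak* distributive law of $S$ over $T$ still yields a combined monad $U$, which is a retract of $ST$. Alexandre Goy and Daniela Petrişan [2020] obtained convex sets of distributions in this way, and topological versions are due to Jean Goubault-Larrecq [2025] and Quentin Aristote [2025]. Goubault-Larrecq also showed that a given monad is a combined monad exactly when it admits a *distributing retraction*. He exhibited one for superlinear previsions, for sublinear previsions and for forks.

In all these examples $S$ is a hyperspace and the law takes a convex hull. Which other effects can be combined with probability in this way? Can one reach, say, all normalized previsions [Goubault-Larrecq, 2026], which model angelic, demonic and probabilistic choice together? Existing results do not tell. The no-go theorems of Zwart and Marsden [2019] concern strict laws. Aristote [2025] studies monotone laws where $S$ is a lifted powerset monad. Goncharov et al. [2026] remove monotonicity for accessible $T$ on $\mathbf{Set}$, and there $S$ is the powerset monad. We go the other way: we fix $T$ to be the Radon monad $\mathsf R$ on the category $\mathbf{KHaus}$ of compact Hausdorff spaces, and treat $S$ and $\lambda$ as unknowns.

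We examine $U$ through its *observations*, the $U$-algebras on $[0,1]$ that extend expectation. These are its weakest pre-expectation semantics. Of $S$ we only assume that it is strongly affine, a standard way of saying that it has no side effects. Nothing is assumed of $\lambda$. Our main result, Theorem 4.5, says that every observation, after a possible change of sign, reads each element of $UX$ as a monotonic *convex* functional $F$. It also reads the corresponding element of $S\mathsf RX$ as
$$\varphi\longmapsto\max_{\nu\in\mathsf RX}\big(\varphi(\nu)-F^*(\nu)\big),$$
where $F^*$ is the Legendre transform of $F$. As far as expectations can tell, then, the law always describes a single player who chooses a distribution and pays a cost for it. Hyperspaces are the case of costs $0$ and $\infty$.

The reason is the identity $F=pF+(1-p)F$. A distributing retraction turns it into a semigroup law, and the semigroup solves a Hamilton–Jacobi equation with Hamiltonian $F$. The commutativity of convex combinations makes all these semigroups commute, and that forces convexity.

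The analytic ideas have a history. Monotonic local semigroups and schemes lead to viscosity solutions [Alvarez et al., 1993; Barles and Souganidis, 1991]. Convex and concave Hamiltonians need not have commuting semigroups [Davini and Zavidovique, 2015]. The displayed formula is the limit in Lacker's [2020] extension of Sanov's theorem. We prove what we need of this directly.

Section 2 sets the stage. Section 3 shows that a combined monad carries a rescaling operation and that its observations are monotonic. Section 4 proves the main theorem. Section 5 proves a converse, which yields the classification (Theorem 5.1 and Corollary 5.2), the list of five monads (Theorem 5.4), and the negative answer for previsions (Theorem 5.5). We make no claim about distinctions in $U$ that no observation detects.

## 2. Niveloids and distributing retractions

Unless stated otherwise, spaces are compact Hausdorff and maps are continuous. For a monad $M$ and $g\colon X\to MY$, we write $g^\dagger\colon MX\to MY$ for the extension of $g$. Throughout, $T=\mathsf R$. We write $\nu(h)=\int h\,d\nu$ and $\hat h(\nu)=\nu(h)$ for $h\in C(X)$, and $\nu+_p\xi=p\nu+(1-p)\xi$. We identify $T2$ with $[0,1]$.

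### 2.1. Monads of niveloids

A *niveloid* on $X$ is a monotonic map $F\colon C(X)\to\mathbb R$ such that $F(0)=0$ and $F(h+c)=F(h)+c$ for all constants $c$. It is 1-Lipschitz for the sup norm. With pointwise convergence, niveloids form a compact Hausdorff space $\mathsf NX$. This is a monad [Radul, 1998], with
$$\eta(x)(h)=h(x),\qquad g^\dagger(F)(h)=F\big(x\mapsto g(x)(h)\big).$$
The linear niveloids form the submonad $\mathsf R$. The *rescalings* $F_p(h)=pF(h/p)$, for $p>0$, and the *dual* $F^\circ(h)=-F(-h)$ define monad automorphisms of $\mathsf N$ that fix $\mathsf R$. For a non-empty set $I$, the power $\mathsf N^I$ is a monad coordinatewise, and contains $\mathsf R$ diagonally. We need three more submonads of $\mathsf N$.

The first is $\mathsf P$, consisting of the positively homogeneous niveloids. These are the *normalized previsions*.

The second is $\mathsf M$, consisting of the niveloids that preserve binary maxima, or *max-plus measures* [Akian, 1999; Zarichnyi, 2006]. A *cost* on $X$ is a lower semicontinuous map $c\colon X\to[0,\infty]$ with minimum $0$. Costs $c$ and elements $t\in\mathsf MX$ are in bijection, through
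$$t(h)=\max_x\big(h(x)-c(x)\big),\qquad c(x)=\sup_h\big(h(x)-t(h)\big),$$
and we identify them. On costs, extension reads
$$g^\dagger(c)(y)=\min_x\big(c(x)+g(x)(y)\big).\tag{2.1}$$
Costs with values in $\{0,\infty\}$ form the non-empty Vietoris monad $\mathsf M\cap\mathsf P$.

The third is $\mathsf C$, consisting of the convex niveloids. Up to sign, these are the convex risk measures of Föllmer and Schied [2002]. Let $F^*(\nu)=\sup_h(\nu(h)-F(h))$. By Fenchel–Moreau duality, $F\mapsto F^*$ is a bijection from $\mathsf CX$ onto the convex costs on $TX$, and
$$F(h)=\max_{\nu\in TX}\big(\nu(h)-F^*(\nu)\big).\tag{2.2}$$
We write $F^\sharp\in\mathsf MTX$ for the max-plus measure with cost $F^*$.

### 2.2. Distributing retractions

Let $r\colon ST\to U$ and $s\colon U\to ST$ be natural, with $r\circ s=\mathrm{id}$, where $S$ and $U$ are monads. Put $i=r\circ S\eta^T$, $j=r\circ\eta^ST$, $e=s\circ r$ and $f=s\circ\mu^U\circ jU$. The pair $r,s$ is a *distributing retraction* if:
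$$\begin{aligned}
&\text{(R1)}\ \ r\circ\eta^S\eta^T=\eta^U, &&\text{(R4)}\ \ e\circ\eta^ST=\eta^ST,\\
&\text{(R2)}\ \ r\circ\mu^ST=\mu^U\circ ir, &&\text{(R5)}\ \ e\circ S\mu^T=S\mu^T\circ eT,\\
&\text{(R3)}\ \ r\circ S\mu^T=\mu^U\circ rj, &&\text{(R6)}\ \ e\circ f^\dagger=f^\dagger\circ eU.
\end{aligned}$$
We use the following results of Goubault-Larrecq [2025, Section 2]. Giving such a retraction is equivalent to giving a weak distributive law $\lambda$ of $S$ over $T$ together with a splitting that presents $U$ as its combined monad. Both $i$ and $j$ are monad morphisms, and
$$s\circ j=\eta^ST,\qquad r=\mu^U\circ ij,\qquad \lambda=s\circ\mu^U\circ ji.$$

Each $UX$ is a $T$-algebra under $\mu^U\circ jU$. It therefore has jointly continuous convex combinations $F+_pG$, which are preserved by $j$ and by all extensions $g^\dagger$.

**Lemma 2.1.** *For all $g\colon X\to UY$ and $k\colon X\to TY$:*

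1. $s\circ g^\dagger=(s\circ g^\dagger\circ j)^\dagger\circ s$;
2. $s\circ(j\circ k)^\dagger=S(k^\dagger)\circ s$ *and* $r\circ S(k^\dagger)=(j\circ k)^\dagger\circ r$.

*Proof.* 1. By (R2), $r\circ s=\mathrm{id}$, associativity and $r=\mu^U\circ ij$,
$$r\circ f^\dagger=\mu^U\circ U\mu^U\circ ijU=\mu^U\circ rU.\tag{2.3}$$
With (R6), this gives $f^\dagger\circ sU=f^\dagger\circ eU\circ sU=s\circ r\circ f^\dagger\circ sU=s\circ\mu^U$. Compose with $Ug$ on the right, and use the naturality of $s$ and the equality $f\circ Tg=s\circ g^\dagger\circ j$.

2. Take $g=j\circ k$ in item 1, noting that $s\circ g^\dagger\circ j=s\circ j\circ k^\dagger=\eta^S\circ k^\dagger$. The second equality is (R3) composed with $STk$. ∎

For $F\in UX$, let $\overline F=i(s(F))\in UTX$. From $r=\mu^U\circ ij$ and Lemma 2.1 we obtain:
$$j^\dagger(\overline F)=F,\qquad \overline{g^\dagger F}=\big(\nu\mapsto\overline{g^\dagger(j\nu)}\big)^\dagger(\overline F),\qquad \overline{(j\circ k)^\dagger F}=U(k^\dagger)(\overline F).\tag{2.4}$$

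## 3. Rescaling and observations

The following is a pointwise form of a notion due to Jacobs [2016].

**Definition 3.1.** A monad $S$ is *strongly affine* if $S1$ is a point, and every $t\in S(X\times Y)$ with $S\pi_2(t)=\eta^S(y)$ satisfies $t=S\langle\mathrm{id},y\rangle(S\pi_1(t))$.

This holds whenever $S1$ is a point and $S$ preserves inverse images of closed subsets. Every submonad of $\mathsf M^I$ is strongly affine, since a cost whose second marginal is $\eta(y)$ is infinite outside $X\times\{y\}$.

In Sections 3 and 4 we fix a distributing retraction of $ST$ onto $U$, and we assume one of the following.

- **(A)** $S$ is strongly affine.
- **(B)** $S$ is arbitrary, $U$ is a submonad of some $\mathsf N^I$, and $j$ is the diagonal inclusion.

In both cases $U1$ is a point. Hence $U\emptyset$ is empty as soon as $U$ has an algebra with two distinct points, and we only consider non-empty spaces.

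### 3.1. The combined monad can be rescaled

**Lemma 3.2.** *For all $F\in UX$ and $0<p\le1$, there is a unique $F_p\in UX$ such that*
$$g^\dagger F+_pG=\big(x\mapsto g(x)+_pG\big)^\dagger F_p\tag{3.1}$$
*for all $g\colon X\to UY$ and $G\in UY$. The map $F\mapsto F_p$ is continuous and preserves convex combinations. Moreover,*
$$(F_p)_q=F_{pq},\qquad(j\nu)_p=j\nu,\qquad(g^\dagger F)_p=\big(x\mapsto g(x)_p\big)^\dagger F_p.$$
*Under (B), $F_p$ is the coordinatewise rescaling of $F$.*

*Proof.* Fix $x_0\in X$. For any $Y$ and $0<q\le1$, define $\rho_q\colon T(X+Y)\to TX$ by
$$\rho_q(\zeta)=\frac{\zeta|_X+\max(q-\zeta(X),0)\,\delta_{x_0}}{\max(q,\zeta(X))}.$$
This is continuous in $(\zeta,q)$, and $\rho_q(\nu+_q\xi)=\nu$ for $\nu\in TX$ and $\xi\in TY$.

Let $X'=X+\{*\}$ and $E=F+_p\eta(*)\in UX'$. Let $\pi\colon X'\to2$ collapse $X$, and let $m=T\pi$, so that $m(\zeta)=\zeta(X)$. We claim that
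$$S\langle\mathrm{id},m\rangle(sE)=S\langle\mathrm{id},p\rangle(sE).\tag{3.2}$$

Assume (A). Since $U1$ is a point, $U\pi(E)=j(p)$. So $Sm(sE)=s(j(p))=\eta^S(p)$, and (3.2) follows from Definition 3.1.

Assume (B). Define $\sigma\colon TX'\times T2\to T(X'+2)$ by $\sigma(\zeta,q)=\zeta+_{1/2}q$. Let $k_1(z)=\sigma(\delta_z,m(\delta_z))$ and $k_2(z)=\sigma(\delta_z,p)$. Every coordinate of $E$ satisfies $E(h+h'\circ\pi)=E(h)+\int h'\,dp$, so $(j\circ k_1)^\dagger E=(j\circ k_2)^\dagger E$. By Lemma 2.1, $S(k_1^\dagger)(sE)=S(k_2^\dagger)(sE)$. This is the image of (3.2) under $S\sigma$. Now $\sigma$ has a left inverse, made of the maps $\rho_{1/2}$ of the two summands, and (3.2) follows.

Let $\rho(\zeta,q)=\rho_q(\zeta)+_q\delta_*$ for $q>0$, and $\rho(\zeta,0)=\delta_*$. This is continuous on $TX'\times[0,1]$, and $\rho(\zeta,m(\zeta))=\zeta$. Put $k(x)=\delta_x+_p\delta_*$. Applying $S\rho$ to (3.2) gives $sE=S(k^\dagger)(S\rho_p(sE))$. We define
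$$F_p=r(S\rho_p(sE)),$$
which is continuous in $F$. By Lemma 2.1,
$$E=(j\circ k)^\dagger F_p.\tag{3.3}$$
Equation (3.3) is an instance of (3.1), and it implies all the others by applying $[g,G]^\dagger$. It determines $F_p$, because $r\circ S\rho_p\circ s$ is a left inverse of $(j\circ k)^\dagger$, again by Lemma 2.1.

The three identities follow from uniqueness. For the first, apply (3.1) twice to $(g^\dagger F+_pG)+_qG=g^\dagger F+_{pq}G$. For the second, $k^\dagger\nu=\nu+_p\delta_*$. For the third, given $g'\colon Y\to UZ$ and $G\in UZ$,
$$g'^\dagger g^\dagger F+_pG=\big(x\mapsto g'^\dagger(g(x))+_pG\big)^\dagger F_p=\big(y\mapsto g'(y)+_pG\big)^\dagger\big(x\mapsto g(x)_p\big)^\dagger F_p.$$
Convex combinations are preserved because $F+_qG=[F,G]^\dagger(j(q))$. Under (B), evaluating (3.3) on a function that vanishes at $*$ gives $F_p(ph)=pF(h)$ in each coordinate. ∎

### 3.2. Every observation yields niveloids

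An *observation* is a $U$-algebra $\omega\colon U[0,1]\to[0,1]$ such that $\omega(j\nu)=\int x\,d\nu$. We do not require monotonicity, or continuity in the function being observed. Both turn out to be automatic.

**Proposition 3.3.** *For every observation $\omega$ there is a monad morphism $o\colon U\to\mathsf N$ such that $o(F)(h)=\omega(Uh(F))$ for all $h\colon X\to[0,1]$, and*
$$o(j\nu)=\nu,\qquad o(F_p)=o(F)_p.\tag{3.4}$$

*Proof.* *Construction.* For $h\colon X\to[0,1]$, let $F\langle h\rangle=\omega(Uh(F))$. This is continuous in $F$. The algebra laws give $(j\nu)\langle h\rangle=\nu(h)$ and $(g^\dagger F)\langle h\rangle=F\langle x\mapsto g(x)\langle h\rangle\rangle$. Applying $\omega$ to (3.1) with $g=\eta\circ h$ and $G=\eta(c)$, we get
$$pF\langle h\rangle+(1-p)c=F_p\langle ph+(1-p)c\rangle\qquad(c\in[0,1]).$$
Suppose that $h$ and $h+d$ both take values in $[0,1]$, with $d\ge0$. At $p=1/2$, the pairs $(h+d,0)$ and $(h,d)$ give the same right-hand side, so $F\langle h+d\rangle=F\langle h\rangle+d$.

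We may therefore extend $F\langle\cdot\rangle$ by translation to all $h$ of oscillation at most $1$. Translating $\min h$ to $0$, or $\max h$ to $1$, shows that $\min h\le F\langle h\rangle\le\max h$. Also $F_p\langle ph\rangle=pF\langle h\rangle$.

For $h\in C(X)$, let $o(F)(h)=F_p\langle ph\rangle/p$, for any $p\le1$ such that $ph$ has oscillation at most $1$. By Lemma 3.2, this is independent of $p$, is continuous in $F$, satisfies (3.4), and commutes with extension. It also commutes with adding constants, and lies between $\min h$ and $\max h$. We abbreviate it as $F(h)$. It remains to show that it is monotonic in $h$.

*Equicontinuity.* Let $Q=[-1,1]^2$, with coordinate functions $u,v$. We claim that $F(u+\epsilon v)\to F(u)$ as $\epsilon\to0^+$, uniformly in $F\in UQ$.

View $\epsilon\in[0,1]$ as an element of $T2$. By Tietze's theorem, choose $\varphi\in C(T(Q+2))$ with $\varphi(\nu+_{1/2}\epsilon)=\frac12\nu(u+\epsilon v)$ for all $\nu\in TQ$ and all $\epsilon$. By (3.1), $F+_{1/2}j\epsilon=(j\circ k)^\dagger F_{1/2}$ in $U(Q+2)$, where $k(x)=\delta_x+_{1/2}\epsilon$. By (2.4),
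$$\overline{F+_{1/2}j\epsilon}\,(\varphi)=\overline{F_{1/2}}\big(\nu\mapsto\tfrac12\nu(u+\epsilon v)\big)=F_{1/2}\big(\tfrac12(u+\epsilon v)\big)=\tfrac12F(u+\epsilon v).$$
The left-hand side is jointly continuous in $(F,\epsilon)$, and $UQ$ is compact. The claim follows.

*Monotonicity.* Call $K\subseteq\mathbb R^2$ *stable* if $(G(h),G(h'))\in K$ for every finite $Z$, every $G\in UZ$ and every $\langle h,h'\rangle\colon Z\to K$. Translates of a stable set $K$ are stable. So is $NK$ for $N\ge1$, since $G(Nh)=NG_{1/N}(h)$.

For $\epsilon>0$, the set
$$K_\epsilon=\{(F(u),F(u+\epsilon v))\mid F\in UQ\}$$
is compact and convex. It is stable because $o$ commutes with extension. It contains every $(x,y)$ with $|x|\le1$ and $|y-x|\le\epsilon$. Its upper boundary is the graph of $x+\theta_\epsilon(x)$, where $\theta_\epsilon\ge\epsilon$ is concave on $[-1,1]$ and tends uniformly to $0$, by the claim.

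Pick a point $P$ of that graph, with abscissa in $[-\frac12,\frac12]$, at which there is a tangent. By concavity, the slope $\gamma_\epsilon$ of this tangent tends to $1$. The stable sets $N(K_\epsilon-P)$ lie in the half-plane $y\le\gamma_\epsilon x$. Every point with $y<\gamma_\epsilon x$ belongs to them for large $N$.

Let $h'<h$ on a finite set $Z$, and let $G\in UZ$. For small $\epsilon$ we have $h'<\gamma_\epsilon h$, hence $G(h')\le\gamma_\epsilon G(h)$. In the limit, $G(h')\le G(h)$.

Finally, let $h'\le h$ on an arbitrary $X$, and let $F\in UX$ and $d>0$. The image of $\langle h,h'-d\rangle$ lies in a triangle inside the half-plane $y<x$. Barycentric coordinates give a map $k\colon X\to T3$. The finite case, applied to $(j\circ k)^\dagger F$ and the three vertices, gives $F(h')-d\le F(h)$. ∎

## 4. Hamilton–Jacobi semigroups

### 4.1. Schemes

This subsection does not involve $S$ or $U$. Let $A\subseteq\mathbb R^n$ be compact and non-empty, and let $H\colon\mathbb R^n\to\mathbb R$. A *scheme* for $(A,H)$ is a family of monotonic maps $\Phi_\tau\colon C(\mathbb R^n)\to C(\mathbb R^n)$, for $0<\tau\le1$, that commute with adding constants and satisfy
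$$\big(\forall a\in A,\ u(y+\tau a)\le c+\tau\,q\cdot a\big)\ \Longrightarrow\ \Phi_\tau u(y)\le c+\tau H(q),\tag{4.1}$$
as well as the same implication with both inequalities reversed.

**Lemma 4.1.** *Let $L\ge1$ be an integer, and let $w(t,y)$ be $C^2$ on $[0,L]\times\mathbb R^n$, with bounded second derivatives. If $\partial_tw\ge H(\nabla_yw)$, then*
$$(\Phi_{1/N})^{LN}w(0,\cdot)\le w(L,\cdot)+O(1/N),$$
*uniformly. The same holds with both inequalities reversed.*

*Proof.* By Taylor's formula and (4.1), $\Phi_\tau w(t,\cdot)\le w(t,\cdot)+\tau H(\nabla_yw(t,\cdot))+O(\tau^2)\le w(t+\tau,\cdot)+O(\tau^2)$. Iterate $LN$ times with $\tau=1/N$. ∎

The next lemma is a Hopf–Lax formula. Its upper bound uses the extremal aiming device of Krasovskii and Subbotin [1988].

**Lemma 4.2.** *Let $F\in\mathsf CX$, $h\in C(X)^n$, $A=\{\nu(h)\mid\nu\in TX\}$ and $H(q)=F(q\cdot h)$. For every scheme for $(A,H)$ and every $u\in C_c^\infty(\mathbb R^n)$,*
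$$\lim_{N\to\infty}(\Phi_{1/N})^Nu(0)=F^\sharp\big(\nu\mapsto u(\nu(h))\big).$$

*Proof.* For each $\nu$ with $F^*(\nu)<\infty$, let $w_\nu(t,y)=u(y+t\nu(h))-tF^*(\nu)$, and let $v=\sup_\nu w_\nu$. The announced limit is $v(1,0)$. By (2.2), $\partial_tw_\nu\le H(\nabla_yw_\nu)$. By Lemma 4.1, the lower limit is at least $v(1,0)$.

For the upper limit, we first note that the convexity of $F^*$ gives
$$v(t,z+\tau\nu_0(h))\le v(t+\tau,z)+\tau F^*(\nu_0),$$
by comparing each $\nu$ on the left with $(t\nu+\tau\nu_0)/(t+\tau)$ on the right. For $M>0$, let
$$v_M(t,y)=\inf_z\big(v(t,z)+M|y-z|^2\big).$$
If $u$ is $\ell$-Lipschitz, then so are $v(t,\cdot)$ and $v_M(t,\cdot)$, and $u\le v_M(0,\cdot)+\ell^2/4M$.

Fix $y,z$, and let $q=2M(y-z)$. By (2.2), there is a $\nu_0$ such that $H(q)=q\cdot a_0-F^*(\nu_0)$, where $a_0=\nu_0(h)$. Let $D$ be the diameter of $A$. For every $a\in A$,
$$\begin{aligned}
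v_M(t,y+\tau a)&\le v(t,z+\tau a_0)+M|y-z+\tau(a-a_0)|^2\\
&\le v(t+\tau,z)+M|y-z|^2+MD^2\tau^2-\tau H(q)+\tau\,q\cdot a.
\end{aligned}$$
Applying (4.1) and taking the infimum over $z$, we obtain $\Phi_\tau v_M(t,\cdot)\le v_M(t+\tau,\cdot)+MD^2\tau^2$. Therefore
$$(\Phi_{1/N})^Nu(0)\le v(1,0)+MD^2/N+\ell^2/4M.$$
Let $N$, then $M$, tend to infinity. ∎

We call the maps $\nu\mapsto u(\nu(h))$ of Lemma 4.2 *cylindrical*. They are dense in $C(TX)$, by the Stone–Weierstrass theorem.

### 4.2. A distributing retraction defines commuting semigroups

Fix a monad morphism $o\colon U\to\mathsf N$ that satisfies (3.4). It may come from an observation or, under (B), be a coordinate projection. We again write $F(h)$ for $o(F)(h)$.

Given $h_0\in C(X)$, $h\in C(X)^n$ and $F\in UX$, define
$$\Phi^F_\tau u(y)=\overline{F_\tau}\Big(\nu\mapsto\tau\nu(h_0)+u\big(y+\tau\nu(h)\big)\Big).$$
This is continuous in $y$, since niveloids are 1-Lipschitz.

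**Lemma 4.3.** *For fixed $h_0,h$ and all $F,G\in UX$:*

1. *$\Phi^F$ is a scheme for $A=\{\nu(h)\mid\nu\in TX\}$ and $H(q)=F(h_0+q\cdot h)$;*
2. *$\Phi^F_1=(\Phi^F_{1/N})^N$ for every $N\ge1$;*
3. *$\Phi^F_1$ and $\Phi^G_1$ commute.*

*Proof.* 1. By (2.4), $\overline{F_\tau}(\widehat{h'})=F_\tau(h')$ for every $h'\in C(X)$. When $h'=c+\tau(h_0+q\cdot h)$, this is $c+\tau H(q)$. Both forms of (4.1) follow by monotonicity.

2 and 3. Let $0<p<1$ and $g(x)=\eta(x)+_pG$. By Lemma 3.2, $F+_pG=g^\dagger F_p$, and
$$g^\dagger(j\nu)=j\nu+_pG=(j\circ k_\nu)^\dagger G_{1-p},\qquad\text{where }k_\nu(x)=\nu+_p\delta_x.$$
The last two equations of (2.4) now give, for every $\varphi\in C(TX)$,
$$\overline{F+_pG}\,(\varphi)=\overline{F_p}\Big(\nu\mapsto\overline{G_{1-p}}\big(\xi\mapsto\varphi(\nu+_p\xi)\big)\Big).$$
We apply this to $F_\tau$, $G_\tau$ and $\varphi(\nu)=\tau\nu(h_0)+u(y+\tau\nu(h))$. Since $(F+_pG)_\tau=F_\tau+_pG_\tau$, we obtain
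$$\Phi^{F+_pG}_\tau=\Phi^F_{p\tau}\circ\Phi^G_{(1-p)\tau}.$$
The identity $F+_pF=F$ gives item 2. The identity $F+_{1/2}G=G+_{1/2}F$ shows that $\Phi^F_{1/2}$ and $\Phi^G_{1/2}$ commute, hence so do their squares. ∎

**Proposition 4.4.** *Either $o(F)$ is convex for all $X$ and all $F\in UX$, or it is concave for all of them.*

*Proof.* Otherwise there are an $F\in UX$ that is not convex and a $G\in UY$ that is not concave. We show that the semigroup of $F$ flattens a cosine towards its minimum, while that of $G$ flattens it towards its maximum.

Being continuous, $F$ is not midpoint convex. So there are $f_0,f_1\in C(X)$ such that $\psi(q)=F(f_0+qf_1)$ satisfies $2\psi(0)>\psi(1)+\psi(-1)$. Adding a constant to $f_1$, we may assume that $\psi(1)=\psi(-1)$. For small $\gamma>0$, the maximum of $\psi(q)+\gamma q^2$ on $[-1,1]$ is attained at an interior point $q_0$. Let
$$\epsilon=1-|q_0|,\qquad h_0=f_0+q_0f_1-\psi(q_0),\qquad h=\epsilon(f_1+2\gamma q_0),\qquad\kappa=\gamma\epsilon^2.$$
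Then
$$F(h_0)=0,\qquad F(h_0+qh)\le-\kappa q^2\quad(|q|\le1).$$
Symmetrically, decreasing $\kappa$ if needed, we define $h_0$ and $h$ on $Y$ so that
$$G(h_0)=0,\qquad G(h_0+qh)\ge\kappa q^2\quad(|q|\le1).$$
We push $F$ and $G$ into $U(X+Y)$, and consider $\Phi^F$ and $\Phi^G$ for these $h_0,h$, with $n=1$. Both fix the constant functions.

Let $w(t,y)=\sqrt{y^2+(1+\kappa t)^2}-(1+\kappa t)$. Its second derivatives are bounded for $t\ge0$, we have $|\partial_yw|\le1$, and
$$\partial_tw=-\kappa\Big(1-\sqrt{1-(\partial_yw)^2}\Big)\ge-\kappa(\partial_yw)^2.$$
Moreover, $w(0,y)\ge\min(y^2/4,1)\ge\frac12(1-\cos y)$. Choose an integer $L$ such that $w(L,y)\le\frac14$ for $|y|\le\pi$, and let $u=\frac12\cos$.

For every odd multiple $y_0$ of $\pi$, we have $u(y)\le-\frac12+w(0,y-y_0)$. By Lemma 4.1 and Lemma 4.3, item 2,
$$(\Phi^F_1)^Lu(y)\le-\tfrac12+w(L,y-y_0).$$
Taking $y_0$ nearest to $y$, we obtain $(\Phi^F_1)^Lu\le-\frac14$ everywhere. The same argument with $\frac12-w(t,y-y_0)$, where $y_0$ is an even multiple of $\pi$, gives $(\Phi^G_1)^Lu\ge\frac14$. Hence
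$$(\Phi^G_1)^L(\Phi^F_1)^Lu\le-\tfrac14<\tfrac14\le(\Phi^F_1)^L(\Phi^G_1)^Lu,$$
which contradicts Lemma 4.3, item 3. ∎

### 4.3. Every observed law is the Legendre transform

**Theorem 4.5.** *Let $\lambda$ be a weak distributive law of $S$ over $\mathsf R$, with combined monad $U$. Suppose that $S$ is strongly affine and that $o\colon U\to\mathsf N$ comes from an observation, or that (B) holds and $o$ is a coordinate projection. After replacing $o$ by its dual if necessary, $o(F)$ is convex and*
$$o\big(i(s(F))\big)=o(F)^\sharp$$
*for all $X$ and all $F\in UX$. In particular, for every $\xi\in\mathsf RSX$, $o(i(\lambda(\xi)))$ is the max-plus measure with cost*
$$\nu\longmapsto\sup_{h\in C(X)}\Big(\nu(h)-\int_{t\in SX}o(i(t))(h)\,d\xi\Big).$$

*Proof.* The dual of $o$ also satisfies (3.4), so by Proposition 4.4 we may assume that every $o(F)$ is convex. Let $\varphi(\nu)=u(\nu(h))$ be cylindrical, and take $h_0=0$. By Lemma 4.3, $\overline F(\varphi)=\Phi^F_1u(0)=(\Phi^F_{1/N})^Nu(0)$ for every $N$. By Lemma 4.2, this equals $o(F)^\sharp(\varphi)$. We conclude by density. The last claim is the case $F=i^\dagger(j\xi)$, for which $s(F)=\lambda(\xi)$. ∎

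**Remark 4.6.** It is not enough to assume that $S1$ is a point. Consider the selection monad $JX=X^{C(X,[0,1])}$ of Escardó and Oliva [2010], with the product topology. Its unit gives constant maps, and
$$Jk(t)(h)=k(t(h\circ k)),\qquad\mu(\Theta)(h)=\Theta\big(t\mapsto h(t(h))\big)(h).$$
With the pointwise convex structure, $J$ lifts to $\mathsf R$-algebras, so it has a strict distributive law over $\mathsf R$. The map $t\mapsto t(\mathrm{id})$ is an affine $J$-algebra on $[0,1]$, and therefore defines an observation. It reads $t\in J3$ as $h\mapsto h(t(h))$. For a suitable $t$ this is the median, which is neither convex nor concave.

## 5. The classification of combined monads

### 5.1. The distributing retraction $r$, $s$

Let $U$ be a submonad of $\mathsf N^I$ that contains $\mathsf R$. We say that $U$ is *combined* if there are a monad $S$, of any kind, and a distributing retraction of $S\mathsf R$ onto $U$ whose morphism $j$ is the inclusion.

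**Theorem 5.1.** *$U$ is combined if and only if:*

1. *$U$ is closed under rescaling by every $p\in(0,1]$; and*
2. *for each $a\in I$, the $a$-th coordinates of the elements of $U$ are all convex or all concave.*

*In that case, once the concave coordinates are dualized, one can take $S=U\cap\mathsf M^I$, which is strongly affine, and let $s$ act as $F\mapsto F^\sharp$ in each coordinate.*

*Proof.* The conditions are necessary by Lemma 3.2 and Proposition 4.4. For the converse, we may assume that $U\subseteq\mathsf C^I$. Let $S=U\cap\mathsf M^I$, let $i$ and $j$ be the inclusions, and let $r=\mu^U\circ ij$. Since $i$ and $j$ are monad morphisms, they are recovered from $r$ as in Section 2.2, and (R1)–(R3) hold. In each coordinate, $r$ maps a cost $c$ on $TX$ to $h\mapsto\max_\nu(\nu(h)-c(\nu))$.

*The map $s$ takes its values in $STX$.* Let $F\in UX$ and $N\ge1$. Define $g_l\colon X^l\to UTX$ by downward induction:
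$$g_N(x_1,\dots,x_N)=\eta\Big(\tfrac1N\textstyle\sum_l\delta_{x_l}\Big),\qquad g_{l-1}(\vec x)=g_l(\vec x,\cdot)^\dagger F_{1/N}.$$
These maps are continuous, because niveloids are 1-Lipschitz. Fix a coordinate, and write $F$ for that coordinate of $F$. The value of $g_0$ on a cylindrical map $\nu\mapsto u(\nu(h))$ is $(\Psi_{1/N})^Nu(0)$, where
$$\Psi_\tau u(y)=F_\tau\big(x\mapsto u(y+\tau h(x))\big).$$
This is a scheme to which Lemma 4.2 applies. By density, $g_0$ tends to $s(F)$ as $N\to\infty$; this is the compact Hausdorff form of Lacker's theorem. Since $UTX$ is closed in $\mathsf N^ITX$, it contains $s(F)$, and so $s(F)\in STX$.

Call an element of $STX$ *convex* if all its costs are. By the duality of Section 2.1, $r\circ s=\mathrm{id}$, and the fixed points of $e=s\circ r$ are the convex elements.

*The map $s$ is continuous.* A lower semicontinuous midpoint convex function is convex. So $t\in\mathsf MTX$ has a convex cost if and only if
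$$t(\varphi)\ge t_{1/2}\Big(\nu\mapsto t_{1/2}\big(\xi\mapsto\varphi(\nu+_{1/2}\xi)\big)\Big)\qquad\text{for all }\varphi\in C(TX).$$
Both sides are continuous in $t$, so the convex elements form a closed subspace of $STX$. On this compact space, $r$ is a continuous bijection onto $UX$, and $s$ is its inverse.

*Naturality and (R4)–(R6).* Following Goubault-Larrecq [2025, Section 2.3], we reduce these to the preservation of convexity. By (2.1), $g^\dagger$ preserves convex costs whenever $g(x)(y)$ is jointly convex in $(x,y)$.

This applies to $g=\eta\circ k$ with $k$ affine. Hence $S\mu^T$ and all maps $STk'$ preserve convex elements. The latter fact and the naturality of $r$ make $s$ natural. It also applies to $g=f$, because each coordinate of $f$ has the form
$$f(\xi)(\nu)=\sup_h\Big(\nu(h)-\int_{F\in UX}F(h)\,d\xi\Big),$$
a supremum of affine functions of $(\xi,\nu)$. Therefore
$$S\mu^T\circ eT=e\circ S\mu^T\circ eT,\qquad f^\dagger\circ eU=e\circ f^\dagger\circ eU.$$
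By (R3), $r\circ S\mu^T$ factors through $rT$. By (2.3), whose proof did not use (R4)–(R6), $r\circ f^\dagger$ factors through $rU$. Since $r\circ e=r$, the final $eT$ and $eU$ on the right-hand sides can be erased. This gives (R5) and (R6). Finally, (R4) holds because the cost of $\eta^S(\nu)$ is convex. ∎

Say that a combined monad is *determined by expectations* if the maps $F\mapsto\omega(Uh(F))$ separate the points of every $UX$, as $\omega$ ranges over observations and $h$ over maps $X\to[0,1]$.

**Corollary 5.2.** *Up to isomorphism, the following are the same:*

1. *the combined monads of weak distributive laws of strongly affine monads over $\mathsf R$ that are determined by expectations and have at least one observation;*
2. *the submonads of powers of $\mathsf C$ that contain $\mathsf R$ and are closed under rescaling by every $p\in(0,1]$.*

*Proof.* From 1 to 2, let $I$ be the set of observations, and use Proposition 3.3 and Theorem 4.5. From 2 to 1, use Theorem 5.1. For each coordinate and each $p\in(0,1]$, the map $F\mapsto pF(\mathrm{id}/p)$ is an observation, and these observations separate points. ∎

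When $U\subseteq\mathsf P^I$, the monad $S$ of Theorem 5.1 is a submonad of a power of the Vietoris monad, and $e$ takes closed convex hulls. Thus the known law is the only building block available among previsions.

### 5.2. The weak distributive law $\lambda^{\mathsf M}$

Taking $U=\mathsf C$ gives the law from which all those of Theorem 5.1 are obtained, by powers and restriction. Its formula is the familiar lifting of costs by optimal transport.

**Proposition 5.3.** *There is a weak distributive law $\lambda^{\mathsf M}$ of $\mathsf M$ over $\mathsf R$ with combined monad $\mathsf C$. For $\xi\in\mathsf{RM}X$, the cost $\lambda^{\mathsf M}(\xi)$ is*
$$\nu\longmapsto\min_\pi\int_{(c,x)}c(x)\,d\pi,$$
*where $\pi\in\mathsf R(\mathsf MX\times X)$ ranges over the couplings of $\xi$ and $\nu$.*

*Proof.* Only the formula remains to be checked. The map $(c,x)\mapsto c(x)$ is lower semicontinuous, so the displayed function $d$ is convex and lower semicontinuous. For $h\in C(X)$, $\max_\nu(\nu(h)-d(\nu))$ is the largest value of $\int(h(x)-c(x))\,d\pi$ over all $\pi$ with first marginal $\xi$.

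The pairs $(c,x)$ where $x$ maximizes $h-c$ form a closed set that projects onto $\mathsf MX$, so this set carries such a $\pi$. The largest value is therefore $\int_c\max(h-c)\,d\xi$. Taking $h=0$ shows that $d$ is a cost. Thus $d$ and $\lambda^{\mathsf M}(\xi)=s(i^\dagger(j\xi))$ are convex costs with the same image under $r$, and they are equal. ∎

On costs with values in $\{0,\infty\}$, this is the law of the Vietoris monad over the Radon monad [Aristote, 2025; Goubault-Larrecq, 2025].

### 5.3. The five combined monads of niveloids

**Theorem 5.4.** *Exactly five submonads of $\mathsf N$ are combined. They consist of the linear, the sublinear, the superlinear, the convex and the concave niveloids respectively.*

*Proof.* All five satisfy the conditions of Theorem 5.1. Conversely, let $U$ be combined. By duality we may assume that $U\subseteq\mathsf C$. Then $U$ is closed under $F\mapsto F^\sharp$ and under rescaling by $p\le1$. It is closed under all rescalings, since
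$$F_2(h)=F\Big(x\mapsto F\big(x'\mapsto\tfrac12h(x)+\tfrac12h(x')\big)\Big).$$

For $c\ge0$, define $m_c\in\mathsf C2$ by $m_c(x,y)=\max(x,y-c)$, so that $(m_c)_p=m_{pc}$. Suppose that $F\in UX$, $F^*(\nu_0)=0$ and $F^*(\nu_1)=c<\infty$, with $\nu_1\ne\nu_0$. We claim that $m_c\in U2$.

Given $\epsilon>0$, choose $\psi\colon TX\to[0,1]$ with $\psi(\nu_1)=1$, vanishing at $\nu_0$ and outside the open set $\{F^*>c-\epsilon\}$. The element $G=(j\circ\psi)^\dagger F^\sharp$ of $U2$ is given by
$$G(x,y)=\max_\nu\big(x+\psi(\nu)(y-x)-F^*(\nu)\big).$$
Taking $\nu=\nu_0$ and $\nu=\nu_1$ shows that $G\ge m_c$. Each term is at most $x$ if $\psi(\nu)=0$ or $y\le x$, and at most $y-c+\epsilon$ otherwise. So $G\le m_c+\epsilon$. Since $U2$ is closed, the claim follows.

If $U\ne\mathsf R$, some $F^*$ is finite at two points. Then $U$ contains some $m_c$, hence also $m_0=\lim_{p\to0}m_{pc}$. So $UX$ contains all finite maxima of measures. By (2.2), these are dense among the sublinear niveloids, which therefore all belong to $U$.

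If $U$ also contains a niveloid $F$ that is not sublinear, then $F^*$ takes a value in $(0,\infty)$. By the claim and rescaling, $U$ contains every $m_c$. Hence $UX$ contains all maps
$$h\mapsto\max\big(\nu_0(h),\ \nu_1(h)-c_1,\ \dots,\ \nu_n(h)-c_n\big),\qquad c_1,\dots,c_n\ge0.$$
These are dense in $\mathsf CX$ by (2.2), so $U=\mathsf C$. ∎

### 5.4. The monad of all normalized previsions

**Theorem 5.5.**

1. *There is no monad $S$ on $\mathbf{KHaus}$ with a weak distributive law over $\mathsf R$ whose combined monad is isomorphic to $\mathsf P$.*
2. *On the category of all topological spaces, let $\mathbf V_1$ be the monad of probability valuations and $\mathbb P^1$ that of all normalized previsions. There is no monad $S$ with a distributing retraction of $S\mathbf V_1$ onto $\mathbb P^1$ whose morphism $j$ is integration.*

*Proof.* 1. By Theorem 5.4, it suffices to show that every monad morphism $j\colon\mathsf R\to\mathsf P$ is the inclusion. The prevision $m=j(\delta_0+_{1/2}\delta_1)$ is symmetric, so $m=\alpha\max+(1-\alpha)\min$ for some $\alpha\in[0,1]$. It inherits the medial law from $+_{1/2}$, so
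$$m(m(0,1),m(2,1))=m(m(0,2),m(1,1)).$$
This reads $2\alpha=m(2\alpha,1)$, whence $\alpha\in\{0,\frac12,1\}$. If $\alpha$ is $0$ or $1$, then $j(\delta_0+_{2^{-n}}\delta_1)=m$ for all $n\ge1$, although this sequence must tend to $\eta(1)$. So $\alpha=\frac12$. Then $j$ fixes all finitely supported measures with dyadic weights, and these are dense.

2. Suppose there is such a retraction. Lemma 2.1 and (2.4) hold in any category. Equation (3.1) holds with $F_p=F$, by positive homogeneity and normalization. A normalized prevision on a compact Hausdorff space induces a niveloid on its continuous functions. For a finite discrete $X$, the space $\mathbf V_1X$ is the Euclidean simplex. On finite discrete spaces, the proofs of Lemma 4.3 and Proposition 4.4 use nothing else. They show that every normalized prevision on three points is convex or concave, and the median is neither. ∎
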